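\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.13in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fb}{\overline F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\mm}{\mathfrak m}
\newcommand{\E}{\mathbb E}

\title{The Lagarias--Mehta Problems on Prime Powers in Farey Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Fb_n$ be the reciprocal of the product of the nonzero Farey fractions of order $n$, and let $\nu_p(n)$ be the exponent of the prime $p$ in $\Fb_n$. We prove that
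\[
  \frac{\nu_p(n)}{n\sqrt{\log_p n}}
\]
is asymptotically normal with mean $0$ and variance $1/(2\pi^2)$, independently for distinct primes. Each sign therefore occurs with density $1/2$, which confirms the hypothesis of Lagarias and Mehta that $\nu_p$ changes sign infinitely often. Their proposed bound $\nu_p(n)=O(n\log_p n)$ is false for every $p$, and their proposed inequality $\nu_p(p^2-1)\le0$ is false for a positive proportion of primes. We also show that the Riemann hypothesis is equivalent to a bound $O(n^{3/4+\varepsilon})$ for a remainder term in $\nu_p(n)$ at any one prime.
\end{abstract}

\section{Introduction}

The \emph{reciprocal Farey product} of order $n$ is the rational number
\[
  \Fb_n=\prod_{\substack{1\le h\le k\le n\\(h,k)=1}}\frac kh .
\]
For a prime $p$ we study the integer
\[
  \nu_p(n)=\ord_p\Fb_n .
\]
For fixed $p$, the numerators and the denominators each contain a number of factors $p$ of order $n^2$, and $\nu_p(n)$ records what survives their cancellation.

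Mikol\'as \cite{Mikolas} showed that the growth of $\log\Fb_n$ encodes the Riemann hypothesis. Lagarias and Mehta \cite{LM} began the study of $\nu_p(n)$. They proved that it changes sign at least once and that it is $O(n(\log_pn)^2)$. On the basis of computations they formulated hypothetical properties (P1)--(P4), which include the following assertions; see \cite[\S1.2 and \S4]{LM}.
\begin{enumerate}[label=(\Alph*)]
\item The function $\nu_p$ changes sign infinitely often.
\item One has $\nu_p(n)=O(n\log_pn)$.
\item For $k>1$, a sign change always occurs between $n=p^k-1$ and $n=p^k$.
\end{enumerate}
As an unsolved special case they singled out the question whether $\nu_p(p^2-1)\le0$ for every prime $p$. We know of no later progress on these problems. We prove (A) in a strong form and disprove (B) and (C).

\begin{theorem}\label{thm:clt}
Let $\mathcal P$ be a finite set of primes, and choose an integer $n\in[2,X]$ uniformly at random. As $X\to\infty$, the vector
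\[
  \left(\frac{\nu_p(n)}{n\sqrt{\log_pn}}\right)_{p\in\mathcal P}
\]
converges in distribution to a vector of independent normal variables with mean $0$ and variance $1/(2\pi^2)$. Consequently, each pattern of strict signs of $(\nu_p(n))_{p\in\mathcal P}$ has natural density $2^{-|\mathcal P|}$.
\end{theorem}

\begin{theorem}\label{thm:omega}
For every fixed prime $p$,
\[
  \nu_p(n)=\Omega_\pm\bigl(n\log n\sqrt{\log\log n}\bigr)
  \qquad\text{and}\qquad
  \nu_p(n)\ll n(\log n)^{5/3}(\log\log n)^{1/3}.
\]
\end{theorem}

\begin{theorem}\label{thm:primes}
For every $A>0$, each of the inequalities
\[
  \nu_p(p^2-1)>Ap^2,\qquad \nu_p(p^2)<-Ap^2
\]
holds for a set of primes $p$ of positive lower relative density.
\end{theorem}

Since $\nu_p(p^2)-\nu_p(p^2-1)=2\varphi(p^2)>0$, there is no sign change between $p^2-1$ and $p^2$ for any of these primes.

Lagarias and Mehta also asked whether the Riemann hypothesis can be approached through $\nu_p$ at a single prime \cite[\S1.2 and \S6]{LM}. Let $s_p(m)$ be the sum of the base $p$ digits of $m$, and put $S_p(m)=\sum_{0\le j<m}s_p(j)$. By \cite[Theorems 2.3 and 2.5]{LM},
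\[
  \nu_p(n)=\frac1{p-1}\sum_{d\le n}\mu(d)
  \Bigl(2S_p(\fl{n/d})-(\fl{n/d}-1)\,s_p(\fl{n/d})\Bigr).
\]
They split this sum near $d=\sqrt n$, in several ways, into an oscillating main term and a remainder, and asked whether the size of the remainder is related to the zeros of $\zeta$. We take as main term all terms with $d\le\sqrt n$, together with the whole of the part involving $s_p$. The remainder is
\[
  R_p(n)=\frac2{p-1}\sum_{\sqrt n<d\le n}\mu(d)S_p(\fl{n/d}).
\]
If the main term uses the smooth weight $(n-1)/d$ in place of $\fl{n/d}-1$ for $d>\sqrt n$, the remainder becomes
\[
  R_p^*(n)=R_p(n)+\frac1{p-1}\sum_{\sqrt n<d\le n}\mu(d)
  \left(\frac{n-1}d-\fl{n/d}+1\right)s_p(\fl{n/d}).
\]

\begin{theorem}\label{thm:rh}
Fix a prime $p$ and a number $\theta\in[1/2,1)$. Then $\zeta(s)\ne0$ for $\Re s>\theta$ if and only if
\[
  R_p(n)\ll_\varepsilon n^{(1+\theta)/2+\varepsilon}\qquad\text{for every }\varepsilon>0.
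\]
The same holds for $R_p^*$. In particular, the Riemann hypothesis is equivalent to the bound $O(n^{3/4+\varepsilon})$ for either remainder at any one prime.
\end{theorem}

Moving the cutoff $\sqrt n$ by a bounded amount changes the remainders by $O(\sqrt n\log n)$, so its exact position is immaterial. The preprint \cite{QRH} gives the zero-free half-plane with $\theta=7/8$, which corresponds to the exponent $15/16$. None of our proofs uses that result.

The first three theorems rest on a formula that writes $\nu_p(n)/n$ in terms of one weighted totient sum, evaluated at $n,n/p,n/p^2,\ldots$. For typical $n$ these values are asymptotically uncorrelated, while on suitable progressions a positive proportion of them are biased in the same direction. For Theorem \ref{thm:rh} we show that the boundary term at $d=\sqrt n$ is large enough to recover the sums of $\mu$ from the remainder.

\section{Reduction to a weighted totient sum}

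We write $\psi(t)=\{t\}-\frac12$ and $e(t)=e^{2\pi it}$. The letters $p$ and $\ell$ denote primes. For real $x\ge1$ put $\nu_p(x)=\nu_p(\fl x)$. For $y>0$ define
\[
  K(y)=\sum_{m\le y}\left(\frac{2m}y-1\right)\frac{\varphi(m)}m,
  \qquad
  T(y)=\sum_{1\le a\le y}(2a-y)=\fl y\,(1-\{y\}).
\]
Both functions vanish for $y<1$. Since $\varphi(m)/m=\sum_{d\mid m}\mu(d)/d$, we have
\begin{equation}\label{eq:KT}
  yK(y)=\sum_{ad\le y}\frac{\mu(d)}d(2ad-y)=\sum_{d\le y}\mu(d)T(y/d).
\end{equation}
The technique of reducing a Farey count to linearly weighted sums of $\varphi(m)/m$ is also used by Cipollini \cite{Cipollini}.

\begin{lemma}[Valuation formula]\label{lem:formula}
Uniformly for primes $p$ and real $x\ge1$,
\[
  \frac{\nu_p(x)}x=\sum_{b\ge1}K\left(\frac x{p^b}\right)-\frac{K(x)}{p-1}
  +O\left(\frac{\log p}p\right).
\]
\end{lemma}

\begin{proof}
First drop the coprimality condition. For $t\ge1$ and $m=\fl t$, let
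\[
  \nu_p^*(t)=\sum_{1\le h\le k\le m}\ord_p\frac kh=\sum_{j\le m}(2j-m-1)\ord_pj .
\]
M\"obius inversion gives $\nu_p(x)=\sum_{d\le x}\mu(d)\nu_p^*(x/d)$. Using $m+1=t+(1-\{t\})$ and Legendre's formula $\sum_{b\ge1}\fl{m/p^b}=(m-s_p(m))/(p-1)$, we obtain
\begin{align*}
  \nu_p^*(t)
  &=\sum_{b\ge1}\sum_{a\le t/p^b}\bigl(2ap^b-t-(1-\{t\})\bigr)\\
  &=\sum_{b\ge1}p^bT(t/p^b)-\frac{T(t)}{p-1}+(1-\{t\})\frac{s_p(m)}{p-1}.
\end{align*}
Put $t=x/d$ and sum against $\mu(d)$. By \eqref{eq:KT}, the first two terms give $x$ times the stated main terms. The last term contributes at most
\[
  \sum_{d\le x}\frac{s_p(\fl{x/d})}{p-1}
  \le\sum_{d\le x/p}\left(2+\log_p\frac x{pd}\right)+\frac1{p-1}\sum_{x/p<d\le x}\frac xd
  \ll\frac{x\log p}p
\]
in absolute value.
\end{proof}

\section{Auxiliary estimates}

Walfisz's form of the prime number theorem \cite{Walfisz} states that, for some $c>0$,
\[
  \sum_{d\le t}\mu(d)\ll t\exp\bigl(-c(\log t)^{3/5}(\log\log t)^{-1/5}\bigr).
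\]
By partial summation,
\begin{equation}\label{eq:pnt}
  \mm(t):=\sum_{d>t}\frac{\mu(d)}d=-\sum_{d\le t}\frac{\mu(d)}d
  \ll\exp\bigl(-(\log t)^{4/7}\bigr)\qquad(t\ge1).
\end{equation}
Write $\|f\|_Y^2=Y^{-1}\int_Y^{2Y}|f(y)|^2\,dy$. If the real numbers $\lambda_j$ are $\eta$-separated, then \cite{MV}
\begin{equation}\label{eq:mv}
  \Bigl\|\sum_jc_je(\lambda_jy)\Bigr\|_Y^2\ll\left(1+\frac1{\eta Y}\right)\sum_j|c_j|^2 .
\end{equation}
Finally, put
\[
  H_D(y)=-\sum_{d\le D}\frac{\mu(d)}d\,\psi\left(\frac yd\right),
  \qquad
  \Phi(y)=\sum_{m\le y}\varphi(m).
\]
The implied constants in the next three lemmas are absolute.

\begin{lemma}[Sawtooth expansion]\label{lem:saw}
For $0<y\le Y$ we have $K(y)=H_Y(y)+O(1)$. For $y\ge1$,
\[
  |K(y)|\le1+\log y,\qquad K(y)=\frac{\Phi(y)-3y^2/\pi^2}y+O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:KT},
\begin{equation}\label{eq:Ksum}
  K(y)=\sum_{d\le y}\frac{\mu(d)}d\,\frac{T(y/d)}{y/d},
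  \qquad\text{where}\qquad
  \frac{T(t)}t=\frac12-\psi(t)+O\left(\frac1t\right).
\end{equation}
On each interval $[a,a+1)$ with $a$ a positive integer, $T(t)/t$ decreases from $1$ to $0$. This gives the logarithmic bound. From \eqref{eq:Ksum} and \eqref{eq:pnt} we get $K(y)=H_y(y)+O(1)$. Moreover,
\[
  H_Y(y)-H_y(y)=-\sum_{y<d\le Y}\frac{\mu(d)}d\left(\frac yd-\frac12\right)=O(1).
\]
The last assertion follows from
\[
  \Phi(y)=\sum_{d\le y}\mu(d)\frac{\fl{y/d}(\fl{y/d}+1)}2
  =\frac{3y^2}{\pi^2}+yH_y(y)+O(y).\qedhere
\]
\end{proof}

The following estimate is of the type underlying Chowla's mean square theorem for the error in $\Phi$ \cite{Chowla}.

\begin{lemma}[Mean square truncation]\label{lem:L2}
For $Y\ge2$ and $1\le D\le\sqrt Y$,
\[
  \|K-H_D\|_Y\ll D^{-1/3}+(\log Y)^{-10}.
\]
If $Y$ is an integer, the same bound holds for the root mean square of $K-H_D$ over the integers in $[Y,2Y)$. Also $\|K\|_Y\ll1$ for all $Y>0$.
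\end{lemma}

\begin{proof}
We may assume that $Y$ is large. Let $L=(\log Y)^{30}$ and $W=Y/L$, and take $y\in[Y,2Y]$. The function $T(t)/t$ has total variation $O(L)$ on $(0,2L]$. By partial summation and \eqref{eq:pnt}, the terms $d>W$ of \eqref{eq:Ksum} contribute $O(L\sup_{t\ge W}|\mm(t)|)=O(1/L)$. The other terms give $H_W(y)-\mm(W)/2+O(W/Y)$. Thus
\[
  K(y)=H_W(y)+O(1/L).
\]

Let $1\le U<W$, and let $B(y)$ be the part of $H_W(y)$ with $U<d\le2U$. For $V\ge1$ we have
\begin{equation}\label{eq:fourier}
  \psi(t)=-\sum_{1\le|h|\le V}\frac{e(ht)}{2\pi ih}+r_V(t),
  \qquad
  \|r_V(y/d)\|_Y\ll V^{-1/2}\quad(d\le Y),
\end{equation}
by Parseval's identity and periodicity. For fixed $h\ne0$, the numbers $h/d$ with $U<d\le2U$ are $(2U)^{-2}$-separated. Put $\eta=1/U+U/Y$ and $V=\lceil1/\eta\rceil$. Applying \eqref{eq:mv} for each $h$ gives
\[
  \|B\|_Y\ll\eta^{1/2}\log(2V)+V^{-1/2}\ll U^{-1/3}+(U/Y)^{1/3}.
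\]
Summing over $U=2^jD<W$ proves the first assertion. The case $D=1$ gives $\|K\|_Y\ll1$.

On an interval $[n,n+1)\subset[Y,2Y)$ with $n$ an integer, both $K$ and $H_D$ are smooth, and
\[
  K'(y)=-\frac{2\Phi(n)}{y^2}=-\frac6{\pi^2}+O\left(\frac{\log Y}Y\right),
  \qquad
  H_D'(y)=-\frac6{\pi^2}+O\left(\frac1D\right).
\]
So $K-H_D$ varies by $O(1/D)$ there, and the discrete estimate follows.
\end{proof}

Averaging the totient error over progressions goes back to Erd\H os and Shapiro \cite{ES} and was developed by Montgomery \cite{Montgomery}. We need a version that allows real steps.

\begin{lemma}[Means along progressions]\label{lem:ap}
Let $0<\beta\le\alpha$ be real, let $Q\ge1$ be an integer, and put
\[
  \mathcal A=\frac1Q\sum_{t=0}^{Q-1}K(\alpha t+\beta).
\]
Then $\mathcal A\ll\log(2+\alpha)$. If $\alpha$ is an integer and $Q\ge\alpha$, then
\begin{equation}\label{eq:ap}
  \mathcal A=-\prod_{\ell\nmid\alpha}\left(1-\frac1{\ell^2}\right)
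  \sum_{g\mid\alpha}\frac{\mu(g)}g\,\psi\left(\frac\beta g\right)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=\alpha Q$. By Lemma \ref{lem:saw} we may replace $K$ by $H_Y$. For $d\le Y$ let $A_d$ be the average of $\psi((\alpha t+\beta)/d)$ over $t=0,\ldots,Q-1$. As a function of real $t\in[0,Q]$, this sawtooth has total variation $O(Y/d)$ and integral $O(d/\alpha)$. Comparing the sum with the integral gives
\[
  A_d\ll\frac\alpha d+\frac dY,
  \qquad\text{and hence}\qquad
  \sum_{\alpha<d\le Y}\frac{|A_d|}d\ll1.
\]
The trivial bound for the terms $d\le\alpha$ now proves the first assertion.

Suppose that $\alpha\le Q$ is an integer, and put $g=(d,\alpha)$. The summand of $A_d$ has period $d/g$ in $t$. The identity
\begin{equation}\label{eq:dist}
  \sum_{j=0}^{m-1}\psi\left(\frac{z+j}m\right)=\psi(z)
\end{equation}
gives $A_d=(g/d)\psi(\beta/g)+O(d/Q)$. Therefore
\[
  \mathcal A=-\sum_{d\le\alpha}\frac{\mu(d)\,(d,\alpha)}{d^2}\,
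  \psi\left(\frac\beta{(d,\alpha)}\right)+O(1).
\]
Extending the sum to all $d$ costs $O(\alpha\sum_{d>\alpha}d^{-2})=O(1)$. Writing each squarefree $d$ as $gd'$ with $g\mid\alpha$ and $(d',\alpha)=1$ gives \eqref{eq:ap}.
\end{proof}

The independence of distinct primes uses two results of Evertse \cite{Evertse}, found independently by van der Poorten and Schlickewei.

\begin{lemma}[Sums of $S$-units]\label{lem:sunit}
Fix a finite set $S$ of primes and an integer $j\ge1$. Let $x_1,\ldots,x_j$ range over nonzero integers whose prime factors lie in $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\varepsilon>0$, if no nonempty subsum of $x_1+\cdots+x_j$ vanishes, then
\[
  |x_1+\cdots+x_j|\gg_{S,j,\varepsilon}\max_i|x_i|^{1-\varepsilon}.
\]
\item Up to a common factor, $x_1+\cdots+x_j=0$ has finitely many solutions in which no proper nonempty subsum vanishes.
\end{enumerate}
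\end{lemma}

\section{The central limit theorem}

We now prove Theorem \ref{thm:clt}. By dyadic decomposition, it suffices to choose a real $x$ uniformly in $[X,2X]$ and to treat the variables $\nu_p(x)/(x\sqrt{\log_pX})$. Implied constants may depend on $\mathcal P$.

\subsection{Passing to a fixed trigonometric polynomial}

Let $D=(\log X)^3$ and $J_p=\{b\ge1:p^b\le X/D^2\}$. In Lemma \ref{lem:formula}, only $O(\log\log X)$ terms with $b\notin J_p$ are nonzero on $[X,2X]$. Each has bounded norm by Lemma \ref{lem:L2}, as does $K(x)$. For $b\in J_p$ apply Lemma \ref{lem:L2} with $Y=X/p^b$, and then \eqref{eq:fourier} with $V=D$. The errors are $O(1/\log X+(\log Y)^{-10})$, and their sum over $b$ is bounded. Hence
\begin{equation}\label{eq:trunc}
  \Bigl\|\frac{\nu_p(x)}x-\sum_{b\in J_p}f_D(x/p^b)\Bigr\|_X\ll\log\log X,
\end{equation}
where
\[
  f_D(y)=\sum_{d\le D}\sum_{1\le|h|\le D}\frac{\mu(d)\,e(hy/d)}{2\pi i\,dh}
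  =\sum_{r\in\mathbb Q^\times}c_D(r)e(ry).
\]
For $a/q$ in lowest terms with $q\ge1$,
\[
  c_D(a/q)=\frac1{2\pi i\,aq}\sum_{t\le D/\max(|a|,q)}\frac{\mu(qt)}{t^2}.
\]
Thus $|c_D(a/q)|\le1/(|a|q)$, and as $D\to\infty$,
\begin{equation}\label{eq:c}
  c_D(a/q)\longrightarrow c(a/q):=\frac{\mu(q)}{2\pi i\,\zeta(2)\,aq}
  \prod_{\ell\mid q}\left(1-\frac1{\ell^2}\right)^{-1}.
\end{equation}

For a function $u$ on $\mathbb Q^\times$ define
\[
  \mathcal N_p(u)^2=\sum_{\ord_pr=0}\Bigl(\sum_{v\in\mathbb Z}|u(p^vr)|\Bigr)^2,
  \qquad
  \mathcal V_p(u)=\sum_{\ord_pr=0}\Bigl|\sum_{v\in\mathbb Z}u(p^vr)\Bigr|^2.
\]
The majorant $u_0(a/q)=1/(|a|q)$ is square summable, and $u_0(p^vr)=p^{-|v|}u_0(r)$ when $\ord_pr=0$. So $\mathcal N_p(u_0)<\infty$. By dominated convergence,
\begin{equation}\label{eq:dom}
  \mathcal N_p(c_D-c)\to0,\qquad\mathcal V_p(c_D)\to\mathcal V_p(c).
\end{equation}

Suppose that $J\subset J_p$ and that $u$ is finitely supported on fractions with denominator at most $D$. Distinct numbers of the form $r/p^b$, with $u(r)\ne0$ and $b\in J$, then differ by at least $1/X$. By \eqref{eq:mv}, followed by Young's convolution inequality on each set $p^{\mathbb Z}r$,
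\begin{equation}\label{eq:young}
  \Bigl\|\sum_{b\in J}\sum_ru(r)e(rx/p^b)\Bigr\|_X^2
  \ll\sum_{\lambda\in\mathbb Q^\times}\Bigl|\sum_{b\in J}u(p^b\lambda)\Bigr|^2
  \le|J|\,\mathcal N_p(u)^2.
\end{equation}

Now fix $E\ge1$ and $0<\delta<1/2$, and set
\[
  I_p=\{b:X^\delta\le p^b\le X^{1-\delta}\},
  \qquad
  Z_p(x)=\sum_{b\in I_p}f_E(x/p^b).
\]
Apply \eqref{eq:young} to $c_D-c_E$ on $I_p$ and to $c_D$ on $J_p\setminus I_p$. Together with \eqref{eq:trunc}, this yields
\begin{equation}\label{eq:approx}
  \limsup_{X\to\infty}\frac1{\sqrt{\log X}}\Bigl\|\frac{\nu_p(x)}x-Z_p(x)\Bigr\|_X
  \ll\mathcal N_p(c_E-c)+\sqrt\delta,
\end{equation}
with a constant independent of $E$ and $\delta$.

\subsection{The moments}

The $Z_p$ are real lacunary sums of the kind studied by Kac \cite{Kac}. We compute their joint moments. In this subsection, constants may also depend on $E$, $\delta$ and the order $j$ of the moment. A \emph{frequency} means a number $rp^{-b}$ with $p\in\mathcal P$, $b\in I_p$ and $c_E(r)\ne0$. Let $S$ consist of $\mathcal P$ and the primes up to $E$. For large $X$, every frequency $\lambda$ satisfies $X^{-1+\delta}\ll|\lambda|\le1$. The frequencies have a common denominator $Q\ll X^{|\mathcal P|}$ composed of primes in $S$.

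Take a nonzero sum of at most $j$ frequencies. Delete vanishing subsums until none is left, multiply by $Q$, and apply Lemma \ref{lem:sunit}(i) with $\varepsilon=\delta/(2|\mathcal P|)$. The absolute value of the sum is
\[
  \gg X^{-1+\delta}Q^{-\varepsilon}\gg X^{-1+\delta/2}.
\]
The corresponding exponential therefore has average $O(X^{-\delta/2})$ on $[X,2X]$. It follows that each mixed moment of order $j$ of the $Z_p$ on $[X,2X]$ differs by $O(X^{-\delta/2}(\log X)^j)$ from the same moment over the full period $[0,Q]$. We may thus take $x$ uniform in $[0,Q]$, and we write $\E$ for this average.

Consider the joint cumulant of $e(\lambda_1x),\ldots,e(\lambda_jx)$, where the $\lambda_i$ are frequencies and $j\ge2$. Join two indices if they belong to a common minimal vanishing subsum of $\lambda_1+\cdots+\lambda_j$. Suppose that the indices split into nonempty sets $A,B$ with no edge between them. Every vanishing subsum is a disjoint union of minimal ones, so its parts in $A$ and in $B$ both vanish. Hence, for every set $C$ of indices,
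\[
  \E\prod_{i\in C}e(\lambda_ix)
  =\E\prod_{i\in C\cap A}e(\lambda_ix)\cdot\E\prod_{i\in C\cap B}e(\lambda_ix),
\]
and the cumulant is zero.

If instead the graph is connected, Lemma \ref{lem:sunit}(ii) puts all ratios $\lambda_i/\lambda_1$ in a finite set independent of $X$. Write $\lambda_i=r_ip_i^{-b_i}$. If $p_i\ne p_1$, then $\ord_{p_1}(\lambda_i/\lambda_1)=b_1+O(1)$, which is impossible for large $X$ because $b_1\gg\log X$. So $p_i=p_1$ and $b_i=b_1+O(1)$ for every $i$. There are $O(\log X)$ such tuples, and each contributes $O(1)$.

By multilinearity, every joint cumulant of order $j$ of the $Z_p$ is $O(\log X)$, and those involving two distinct primes vanish for large $X$. Also $\E Z_p=0$. Since $c_E$ has finite support,
\[
  \E Z_p^2=\sum_\lambda\Bigl|\sum_{b\in I_p}c_E(p^b\lambda)\Bigr|^2
  =|I_p|\,\mathcal V_p(c_E)+O(1).
\]
After division of $Z_p$ by $\sqrt{\log_pX}$, all cumulants of order at least three tend to zero. By the method of moments, the normalized $Z_p$ converge jointly to independent centered normal variables with variances $(1-2\delta)\mathcal V_p(c_E)$. Let $E\to\infty$ and $\delta\to0$. By \eqref{eq:dom} and \eqref{eq:approx}, Theorem \ref{thm:clt} holds with variances $\mathcal V_p(c)$.

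\subsection{The variance}

It remains to evaluate $\mathcal V_p(c)$. If $\ord_pr=0$, then \eqref{eq:c} gives $c(p^vr)=w_vc(r)$, where
\[
  w_v=p^{-v}\quad(v\ge0),\qquad w_{-1}=-\frac p{p^2-1},\qquad w_v=0\quad(v\le-2).
\]
Summing the geometric series,
\[
  \sum_vw_v=\frac{p^2}{p^2-1},
  \qquad
  \sum_vw_v^2=\frac{p^2}{p^2-1}+\frac{p^2}{(p^2-1)^2}=\left(\frac{p^2}{p^2-1}\right)^2.
\]
Thus $(\sum_vw_v)^2=\sum_vw_v^2$, which is why the variance does not depend on $p$. We obtain
\[
  \mathcal V_p(c)=\sum_{r\in\mathbb Q^\times}|c(r)|^2
  =\frac2{4\pi^2\zeta(2)^2}\prod_\ell\left(\frac{\ell^2}{\ell^2-1}\right)^2
  =\frac1{2\pi^2}.
\]
This proves Theorem \ref{thm:clt}.

\section{Large values at a fixed prime}

In this section $p$ is fixed and constants may depend on it. Liu's refinement \cite{Liu} of a theorem of Walfisz states that
\[
  \Phi(y)-\frac{3y^2}{\pi^2}\ll y(\log y)^{2/3}(\log\log y)^{1/3}.
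\]
The sum in Lemma \ref{lem:formula} has $O(\log x)$ nonzero terms, so Lemma \ref{lem:saw} gives the upper bound in Theorem \ref{thm:omega}.

For the lower bound we adapt Montgomery's construction of large values of the totient error \cite{Montgomery}. The additional requirement is that the bias must persist under repeated division by $p$.

Fix a prime $q\equiv-1\pmod{8p}$, and let $\chi$ be the Legendre symbol modulo $q$. Quadratic reciprocity and its supplement for $2$ give $\chi(p)=1$. Put
\[
  \kappa=\sum_{r=1}^{q-1}\chi(r)\psi(r/q)=\frac1q\sum_{r=1}^{q-1}r\chi(r).
\]
The last sum has the parity of $q(q-1)/2$, which is odd. Hence $\kappa\ne0$. For every integer $m$ prime to $q$,
\begin{equation}\label{eq:kappa}
  \sum_{r=1}^{q-1}\chi(r)\psi(mr/q)=\chi(m)\kappa .
\end{equation}

Let $B$ be a large integer, and define
\[
  N=\prod_{\substack{\ell\le\sqrt B\\\chi(\ell)=-1}}\ell,\qquad M=Np^B.
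\]
Chebyshev's bound and Mertens' theorem in progressions give
\begin{equation}\label{eq:N}
  \log N\ll\sqrt B,\qquad\prod_{\ell\mid N}\left(1+\frac1\ell\right)\asymp\sqrt{\log B}.
\end{equation}
For $1\le r<q$, let $a_r$ be the average of $\nu_p(x)/x$ over the points
\[
  x=M\left(t+\frac rq\right),\qquad t=0,\ldots,M-1.
\]
These points lie in $[M/q,M^2]$, so $\log x\asymp B$. We average Lemma \ref{lem:formula} term by term, using Lemma \ref{lem:ap} with $\alpha=M/p^b$, $\beta=\alpha r/q$ and $Q=M$.

The term $K(x)/(p-1)$ is $O(B)$. If $b\ge B$, then $\alpha\le N$. There are $O(\sqrt B)$ such $b$ with $\alpha>1$, and each contributes $O(\sqrt B)$. The values of $b$ with $\alpha\le1$ contribute $O(1)$ each, and only $O(B)$ of them contribute at all. For $1\le b<B$, the number $\alpha$ is an integer with the same prime factors as $Np$, and \eqref{eq:ap} applies. With $C=\prod_{\ell\nmid Np}(1-\ell^{-2})\ge6/\pi^2$, we get
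\begin{equation}\label{eq:ar}
  a_r=-C\sum_{b=1}^{B-1}\sum_{g\mid Np}\frac{\mu(g)}g\,
  \psi\left(\frac{Np^{B-b}}g\cdot\frac rq\right)+O(B).
\end{equation}
None of the arguments of $\psi$ here is an integer. Since $\psi$ is odd away from the integers,
\begin{equation}\label{eq:odd}
  a_r+a_{q-r}=O(B).
\end{equation}
Because $\chi(p)=1$, we have $\chi(Np^{B-b}/g)=\chi(N)\chi(g)$ for every $b$. Therefore \eqref{eq:kappa} and \eqref{eq:ar} give
\[
  \sum_{r=1}^{q-1}\chi(r)a_r
  =-C\kappa\chi(N)(B-1)\left(1-\frac1p\right)\prod_{\ell\mid N}\left(1+\frac1\ell\right)+O(B).
\]
By \eqref{eq:N}, some $|a_r|$ is $\gg B\sqrt{\log B}$. By \eqref{eq:odd}, averages of this size occur with both signs. Hence $\nu_p(x)/x$ takes values of both signs and of size $\gg\log x\sqrt{\log\log x}$ in $[M/q,M^2]$. Taking $n=\fl x$ and letting $B\to\infty$ completes the proof of Theorem \ref{thm:omega}.

\section{The values at \texorpdfstring{$p^2-1$ and $p^2$}{p\^{}2-1 and p\^{}2}}

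Here $p$ varies. We have $K(1)=1$. The function $K$ jumps by $1-1/p$ at $p$, and it has bounded derivative between integers. Thus Lemmas \ref{lem:formula} and \ref{lem:saw} give
\[
  \frac{\nu_p(p^2-1)}{p^2-1}=K(p)-1+O\left(\frac{\log p}p\right),
  \qquad
  \frac{\nu_p(p^2)}{p^2}=K(p)+1+O\left(\frac{\log p}p\right).
\]
To prove Theorem \ref{thm:primes}, it therefore suffices to show that, for every $A>0$, each of $K(p)>A$ and $K(p)<-A$ holds for a set of primes of positive lower relative density.

\subsection{Moments over primes in a progression}

Fix a squarefree integer $N$ and a reduced residue $u$ modulo $N$. Define
\[
  h(v)=-\sum_{g\mid N}\frac{\mu(g)}g\,\psi\left(\frac vg\right),
  \qquad
  w(k)=\frac{\mu(k)^2}{k\varphi(k)}\prod_{\ell\nmid kN}\left(1-\frac1{\ell(\ell-1)}\right).
\]
The numbers $w(k)$ with $(k,N)=1$ sum to $1$. Indeed, they give the law of a random squarefree integer that contains each prime $\ell\nmid N$ independently with probability $1/(\ell(\ell-1))$.

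\begin{lemma}[Prime moments]\label{lem:prime-moments}
As $Y\to\infty$ through integers, the mean of $K(p)^2$ over the primes $p\equiv u\pmod N$ in $[Y,2Y)$ is $O_N(1)$, and the mean of $K(p)$ tends to
\[
  \mathcal M(u)=\sum_{(k,N)=1}w(k)\,h(u\overline k),
  \qquad k\overline k\equiv1\pmod N.
\]
\end{lemma}

\begin{proof}
Let $D=(\log Y)^3$. There are $\gg_NY/\log Y$ primes under consideration. By the discrete part of Lemma \ref{lem:L2}, the mean of $|K-H_D|^2$ over them is $O_N(1/\log Y)$. So we may replace $K$ by $H_D$.

The product $\psi(p/d)\psi(p/d')$ and the condition $p\equiv u\pmod N$ depend only on $p$ modulo $\operatorname{lcm}(N,d,d')\le ND^2$. By the Siegel--Walfisz theorem, the first two moments of $H_D(p)$ differ by $o(1)$ from those of $H_D(\xi)$. Here $\xi\equiv u\pmod N$, and the residues of $\xi$ modulo the primes $\ell\le D$ with $\ell\nmid N$ are independent uniform nonzero residues.

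Let $ga$ be squarefree. Remove the condition $(\xi,a)=1$ by M\"obius inversion, write $\xi=k\xi'$ in the term $k\mid a$, and use \eqref{eq:dist} with $m=a/k$. This gives
\begin{equation}\label{eq:cond}
  \frac1{\varphi(a)}\sum_{\substack{\xi\bmod ga,\ (\xi,a)=1\\\xi\equiv v\ (\mathrm{mod}\ g)}}
  \psi\left(\frac\xi{ga}\right)
  =\frac1{\varphi(a)}\sum_{k\mid a}\mu(k)\,\psi\left(\frac{v\overline k}g\right),
\end{equation}
with $\overline k$ taken modulo $g$. This is at most $\tau(a)/\varphi(a)$ in absolute value, where $\tau$ is the divisor function. Write each squarefree $d$ as $ga$ with $g\mid N$ and $(a,N)=1$. By absolute convergence, the first moment tends to
\[
  \sum_{(a,N)=1}\frac{\mu(a)}{a\varphi(a)}\sum_{k\mid a}\mu(k)\,h(u\overline k)=\mathcal M(u).
\]

For the second moment we may let $\xi$ be uniform over all reduced residues modulo $N$ as well, at the cost of a factor $\varphi(N)$. Write squarefree $d,d'$ as $ga,ga'$ with $g=(d,d')$. Given $\xi$ modulo $g$, the variables $\psi(\xi/d)$ and $\psi(\xi/d')$ are independent. By \eqref{eq:cond}, the second moment is at most
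\[
  \varphi(N)\sum_{g,a,a'\ge1}\frac{\tau(a)\tau(a')}{g^2\,a\varphi(a)\,a'\varphi(a')}\ll_N1.\qedhere
\]
\end{proof}

\subsection{Choosing the progression}

Let $N$ be a product of distinct primes congruent to $5$ modulo $6$, and put $\sigma=\sum_{g\mid N}1/g$. The reciprocals of these primes have divergent sum, so $\sigma$ can be made arbitrarily large. Every divisor $g$ of $N$ satisfies $g\equiv\mu(g)\pmod6$.

Choose $u$ with $3u\equiv-1\pmod N$. Modulo $g$, the pair $(u,u\overline2)$ equals
\[
  \left(\frac{g-1}3,\frac{g-1}6\right)\ \text{ if }\mu(g)=1,
  \qquad
  \left(\frac{2g-1}3,\frac{5g-1}6\right)\ \text{ if }\mu(g)=-1.
\]
In both cases,
\[
  -\mu(g)\psi(u/g)=\frac16+O(1/g),\qquad-\mu(g)\psi(u\overline2/g)=\frac13+O(1/g).
\]
Hence $h(u)=\sigma/6+O(1)$ and $h(u\overline2)=\sigma/3+O(1)$, with absolute constants. For every $v$ we have $|h(v)|\le\sigma/2$. Since $N$ is odd, $w(1)=w(2)$, and
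\[
  W:=w(1)+w(2)=\prod_{\ell\nmid2N}\left(1-\frac1{\ell(\ell-1)}\right)
  \ge1-\sum_{j\ge1}\frac1{2j(2j+1)}=\log2.
\]
Therefore
\[
  \mathcal M(u)\ge\frac{W\sigma}4-\frac{(1-W)\sigma}2-O(1)
  \ge\frac{3\log2-2}4\,\sigma-O(1).
\]
The coefficient of $\sigma$ is positive. For $(v,N)=1$ we have $h(v)+h(-v)=1$, because all terms with $g>1$ cancel. Thus $\mathcal M(-u)=1-\mathcal M(u)$.

Given $A$, fix $N$ so that $\mathcal M(u)>A+3$. For large $Y$, the mean of $K(p)-A$ over the primes of Lemma \ref{lem:prime-moments} is at least $1$, and its mean square is bounded. By the Cauchy--Schwarz inequality, the proportion of these primes with $K(p)>A$ is bounded below independently of $Y$. The same argument for $-K(p)-A$ in the class $-u$ gives $K(p)<-A$ for a positive proportion of primes. This proves Theorem \ref{thm:primes}.

\section{The Riemann hypothesis at one prime}

Again $p$ is fixed and constants may depend on it. Let $G$ be either of the functions
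\[
  \frac{2S_p(\fl y)}{p-1},\qquad\frac{2S_p(\fl y)+(1+\{y\})s_p(\fl y)}{p-1},
\]
and put
\[
  R(n)=\sum_{\sqrt n<d\le n}\mu(d)G(n/d).
\]
The first choice gives $R=R_p$, and the second gives $R=R_p^*+O(\log^2n)$. It is enough to prove Theorem \ref{thm:rh} for $R$.

For $y\ge1$, both the supremum and the total variation of $G$ on $[0,y]$ are $O(y\log2y)$. Define
\[
  a(t)=\frac{2s_p(\fl t)}{p-1},\qquad F(y)=\frac1y\int_0^ya(t)\,dt,\qquad\Delta(y)=a(y)-F(y).
\]
Then $F$ is locally absolutely continuous, $yF'(y)=\Delta(y)$ away from the integers, and
\begin{equation}\label{eq:GF}
  G(y)=yF(y)+O(\log2y).
\end{equation}
For $y\ge2$ choose $k$ with $p^{k-1}<2y\le p^k$. The digits of a uniform integer in $[0,p^k)$ are independent with mean $(p-1)/2$, so $\int_0^{p^k}(a(t)-k)^2\,dt\ll kp^k$. Hence $\int_0^{2y}|a(t)-k|\,dt\ll y\sqrt k$. In particular $F=k+O(\sqrt k)$ on $[y,2y]$, and
\begin{equation}\label{eq:digits}
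  F(y)=\log_py+O\bigl(\sqrt{\log y}\bigr),
  \qquad
  \int_y^{2y}|\Delta(t)|\,\frac{dt}t\ll\sqrt{\log y}.
\end{equation}

\subsection{From a zero-free half-plane to the remainder}

Suppose that $\zeta(s)\ne0$ for $\Re s>\theta$. By Littlewood's classical theorem, $\sum_{d\le t}\mu(d)\ll t^{\theta+\varepsilon}$ for every $\varepsilon>0$; see \cite[\S14.25]{Titchmarsh}, where the proof is written for $\theta=1/2$. Partial summation bounds the part of $R(n)$ with $U<d\le2U$ by $O(U^{\theta+\varepsilon}(n/U)\log n)$. Take $\varepsilon<1-\theta$ and sum over $U=2^j\sqrt n<n$. We obtain
\[
  R(n)\ll n^{(1+\theta+\varepsilon)/2}\log n,
\]
as required.

\subsection{From the remainder to a zero-free half-plane}

Assume the stated bound for $R$, and fix $\beta\in(\theta,1)$. Let $N$ be a large integer, and put $n=N^2$ and $Z=N^{3/2}$. Then $R(n)/n\ll N^{\beta-1}$. Write $\mm^*(t)=\sup_{v\ge t}|\mm(v)|$.

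On every dyadic subinterval of $[1,N]$, the function $G(y)/y$ has supremum and total variation $O(\log N)$. Partial summation on $O(\log N)$ dyadic blocks gives
\[
  \frac1n\sum_{Z<d\le n}\mu(d)G(n/d)
  =\sum_{Z<d\le n}\frac{\mu(d)}d\,\frac{G(n/d)}{n/d}\ll(\log N)^2\,\mm^*(Z).
\]
For $N<d\le Z$ we use \eqref{eq:GF}. Its error contributes $O(N^{-1/2}\log N)=O(N^{\beta-1})$ to $R(n)/n$. Its main term contributes
\[
  \sum_{N<d\le Z}\frac{\mu(d)}dF(n/d)
  =\mm(N)F(N)-\mm(Z)F(\sqrt N)-\int_N^Z\mm(t)\Delta(n/t)\,\frac{dt}t.
\]
Solve for $\mm(N)F(N)$, and apply \eqref{eq:digits} to $F$ and to each dyadic part of the integral. This gives
\begin{equation}\label{eq:recur}
  |\mm(N)|\log N\ll N^{\beta-1}
  +\sqrt{\log N}\sum_{\substack{j\ge0\\2^jN\le Z}}\mm^*(2^jN)
  +(\log N)^2\,\mm^*(Z).
\end{equation}

The right side involves $\mm$ only at arguments at least $N$. To absorb these values, define
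\[
  \omega(t)=\exp\bigl((\log t)^{4/7}\bigr),\qquad\mathcal B(N)=\sup_{t\ge N}|\mm(t)|\,\omega(t).
\]
By \eqref{eq:pnt}, $\mathcal B(N)$ is finite. For $t\ge N$ we have $\mm^*(t)\le\mathcal B(N)/\omega(t)$. If $2^jN\le Z$, the mean value theorem gives
\[
  \log\omega(2^jN)-\log\omega(N)\gg j(\log N)^{-3/7}.
\]
Consequently,
\[
  \sum_{\substack{j\ge0\\2^jN\le Z}}\frac{\omega(N)}{\omega(2^jN)}\ll(\log N)^{3/7},
  \qquad\text{and also}\qquad
  \frac{\omega(N)}{\omega(Z)}\ll(\log N)^{-2}.
\]
Multiply \eqref{eq:recur} by $\omega(N)/\log N$. Since $\frac12+\frac37-1=-\frac1{14}$, there is a constant $C$ such that
\[
  |\mm(N)|\,\omega(N)\le CN^{\beta-1}\omega(N)+C(\log N)^{-1/14}\mathcal B(N)
\]
for all large integers $N$.

The function $\mm$ is constant on $[N,N+1)$. For large $N$ we have $\omega(N+1)\le2\omega(N)$, and $t^{\beta-1}\omega(t)$ is decreasing for $t\ge N$. Also $\mathcal B$ is nonincreasing. Taking the supremum of the last inequality over all integers at least $N$, we find for large $N$ that
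\[
  \mathcal B(N)\le2CN^{\beta-1}\omega(N)+\tfrac12\mathcal B(N).
\]
Hence $|\mm(N)|\le\mathcal B(N)/\omega(N)\le4CN^{\beta-1}$. By partial summation, $\sum\mu(d)d^{-s}$ converges for $\Re s>\beta$ and continues $1/\zeta(s)$ holomorphically to that half-plane. Letting $\beta$ decrease to $\theta$ proves Theorem \ref{thm:rh}.

\section{Conclusion}

Section 4 shows that $\nu_p(n)$ is typically of size $n\sqrt{\log_pn}$ and takes each sign with density $1/2$. Section 5 shows that its extreme values exceed every constant multiple of $n\log_pn$. Thus (A) holds and (B) fails for every prime. Section 6 shows that (C) fails at $k=2$ for a positive proportion of primes, and answers the question about $\nu_p(p^2-1)$ in the negative. Section 7 shows that the remainder at one prime determines the supremum of the real parts of the zeros of $\zeta$.

We do not exhibit a numerical counterexample to (C), and we do not decide whether (C) holds for a prescribed small prime such as $p=2$. The exact maximal order of $\nu_p(n)$ also remains open.

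\section*{Acknowledgments and contribution statement}

The problems, the M\"obius inversion from unreduced products and the idea of splitting at $\sqrt n$ are due to Lagarias and Mehta \cite{LM}. The value $\sum_r|c(r)|^2=1/(2\pi^2)$ is Chowla's mean square constant \cite{Chowla}. Sections 5 and 6 adapt the method of Erd\H os and Shapiro \cite{ES} and of Montgomery \cite{Montgomery}. Diophantine results of the kind in Lemma \ref{lem:sunit} were used earlier for limit theorems involving several bases, for example by Philipp \cite{Philipp} and Drmota \cite{Drmota}.

\end{document}
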